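\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\hX}{\widehat X}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Curves and line bundles on cominuscule Richardson varieties}
\author{Claude}
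\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch showed that the connected components of a skew shape give the
indecomposable factors of the corresponding cominuscule Richardson variety, and
that they index dual bases of its first Chow group and its Picard group. We give
a short proof, valid in all Lie types and all characteristics, which needs
neither a resolution of singularities nor a computer verification. Torus-stable
curves are moved into standard position by simple reflections, and a line bundle
on any Richardson variety is shown to be determined by its degrees on the
Richardson curves through the top fixed point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\bK$
of arbitrary characteristic, and let $T\subset B\subset P$ be a maximal torus, a
Borel subgroup, and a parabolic subgroup. The \emph{Richardson varieties} in
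$X=G/P$ are the non-empty intersections of a $B$-stable Schubert variety with
one that is stable under the opposite Borel subgroup $B^-$. Buch \cite{Buch}
recently determined their Picard groups and their Chow groups of curves when $X$
is cominuscule. The purpose of this paper is to give a simpler proof of his
theorems.

Let $\Phi$ be the root system of $G$, which may be reducible, and let $\varpi$
be the sum of the fundamental coweights of the simple roots outside the Levi
factor of $P$. We say that $X$ is \emph{cominuscule} if
$\pair{\al}{\varpi}\in\{-1,0,1\}$ for all $\al\in\Phi$. In this case the
elements of $\cP_X=\{\al\in\Phi\mid\pair{\al}{\varpi}=1\}$ are called
\emph{boxes}, and $\cP_X$ carries the usual partial order of roots. Its lower
order ideals, or \emph{straight shapes}, index the $T$-fixed points and the
Schubert varieties of $X$ \cite{Proctor}. Two straight shapes $\mu\subset\la$
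give a Richardson variety $X_\la^\mu=X_\la\cap X^\mu$. Its isomorphism class
$X_\theta$ is determined by the \emph{skew shape} $\theta=\la/\mu=\la\ssm\mu$.
There is a smallest standard Levi subgroup of $G$ that has an orbit containing
$X_\la^\mu$, and this orbit is the \emph{minimal embedding} $\hX_\theta$. (Both
assertions are reproved in Proposition~\ref{prop:levi}.)

The connected components of a skew shape are those of its comparability graph;
the shape is \emph{connected} if it has exactly one. We call an irreducible
variety \emph{indecomposable} if it is not a point and is not a product of two
varieties of positive dimension. For a projective variety $Z$, taking degrees on
curves defines the \emph{degree map}
$\Pic(Z)\to A_1(Z)^*=\Hom(A_1(Z),\Z)$. The following three statements are the
main results of \cite{Buch}. In each of them, $\theta$ is a skew shape for a
cominuscule flag variety $X$.

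\begin{thm}\label{thm:indecomp}
Each of the following conditions implies the other three: {\rm(a)} the shape
$\theta$ is connected; {\rm(b)} the variety $X_\theta$ is indecomposable;
{\rm(c)} $A_1(X_\theta)\cong\Z$; {\rm(d)} $\Pic(X_\theta)\cong\Z$.
\end{thm}

\begin{thm}\label{thm:chowpic}
Suppose that $\theta$ has connected components $\theta_1,\dots,\theta_r$.

\smallskip\noindent{\rm(a)} There is an isomorphism
$X_\theta\cong X_{\theta_1}\times\dots\times X_{\theta_r}$.

\smallskip\noindent{\rm(b)} Pushforward along the projections is an isomorphism
$A_1(X_\theta)\to\bigoplus_iA_1(X_{\theta_i})$.

\smallskip\noindent{\rm(c)} Pullback along the projections is an isomorphism
$\bigoplus_i\Pic(X_{\theta_i})\to\Pic(X_\theta)$.

\smallskip\noindent{\rm(d)} The degree map of $X_\theta$ is bijective.
\end{thm}

\begin{thm}\label{thm:minembed}
The inclusion $\iota:X_\theta\to\hX_\theta$ induces isomorphisms
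$\iota_*:A_1(X_\theta)\to A_1(\hX_\theta)$ and
$\iota^*:\Pic(\hX_\theta)\to\Pic(X_\theta)$.
\end{thm}

Thus $A_1(X_\theta)$ and $\Pic(X_\theta)$ are dual lattices of rank $r$. We also
recover the uniqueness of the factorization, see Corollary~\ref{cor:unique}.
Picard groups of Schubert varieties were computed by Mathieu \cite{Mathieu}, and
the factorization in the classical types goes back to Buch and Ravikumar
\cite{BR}.

The proof in \cite{Buch} has two difficult steps. The first is that
$A_1(X_\theta)$ is generated by Richardson curves. This is deduced from the
$T$-convexity of Richardson varieties \cite{BCP} and two results on triangles of
$T$-stable curves, which rest on a case analysis in the classical types and on
computer checks in rank $3$ and in types $E_6$ and $E_7$. The second is the
injectivity of the degree map, which is proved on a resolution of singularities.
Buch builds suitable resolutions in the classical types and otherwise appeals to
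Anderson and Payne \cite{AP}. The latter prove injectivity for all projected
Richardson varieties by using the brick resolution, its affine paving, and a
duality theorem for Chow groups. They also prove surjectivity in characteristic
zero and in all but finitely many positive characteristics, without computing
the groups.

We replace each of these steps with a direct argument. Regard the $T$-fixed
points of $X$ as coweights. If a $T$-stable curve joins $p$ to $q=p-\al^\vee$,
where $\al$ is a positive root, then any simple reflection that lowers $\al$
preserves the Richardson variety between $p$ and $q$. It therefore moves the
curve within its rational equivalence class, and repeating this makes $\al$
simple (Proposition~\ref{prop:generate}). For the second step, we represent a
line bundle by a divisor that avoids the open set attracted to the top fixed
point. The coefficients of such a divisor can be detected one at a time by
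Richardson curves (Proposition~\ref{prop:inject}). This second argument applies
in every flag variety. Coweights also make it evident that minimal embeddings
are cominuscule, a fact for which \cite{Buch} uses another case analysis and
another computer check.

The outline of the proof is still Buch's. From \cite{Buch} we take the passage
to a Levi orbit, the use of Hirschowitz's theorem, the curve classes attached to
boxes and their comparison in rank two, and the final deduction of the Picard
group from the Chow group. Simple reflections are used there to translate
Richardson subvarieties; our observation is that they also simplify arbitrary
$T$-stable curves. The labeling of boxes belongs to the theory of minuscule
heaps \cite{Proctor,Stembridge}. Proposition~\ref{prop:inject} adapts the
classical use of boundary divisors on Schubert varieties
\cite[\S2.2]{Brion}, combined with the well-known vanishing of the Picard group
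of a normal affine cone \cite[\S10]{Fossum}. No result of \cite{Buch},
\cite{AP}, or \cite{BCP} is used in our proofs.

Section~\ref{sec:flag} lists the standard facts about flag varieties that we
need. Section~\ref{sec:shapes} treats labels, minimal embeddings, and the
product decomposition. Section~\ref{sec:chowpic} studies curves and line bundles
and completes the proofs of the three theorems.

\section{Flag varieties and coweights}\label{sec:flag}

In this section $X=G/P$ is any flag variety.

\subsection{Notation}

Let $\Delta\subset\Phi^+$ be the simple and the positive roots, $W$ the Weyl
group, and $U_\al\subset G$ the root subgroup of $\al\in\Phi$. Simple roots are
\emph{adjacent} if they are joined in the Dynkin diagram. The standard Levi
subgroup with simple roots $S\subset\Delta$ is denoted $G_S$; it has root system
$\Phi_S$, Weyl group $W_S$, and opposite Borel subgroups $B\cap G_S$ and
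$B^-\cap G_S$.

A \emph{coweight} is a homomorphism $x:\Z\Phi\to\Z$, written
$\al\mapsto\pair{\al}{x}$. Reflections act by
$s_\al x=x-\pair{\al}{x}\al^\vee$. Set
$\Gamma=\{\ga\in\Delta\mid U_{-\ga}\not\subset P\}$, so that $\varpi$ has value
$1$ on $\Gamma$ and value $0$ on $\Delta\ssm\Gamma$. We identify $X^T$ with the
orbit $W\varpi$ by $wP\mapsto w\varpi$. The scheme-theoretic stabilizer of
$x\in X^T$ in $G_S$ is then the parabolic subgroup with roots
\begin{equation}\label{eq:stab}
  \{\al\in\Phi_S\mid\pair{\al}{x}\geq0\}.
\end{equation}
For $x,y\in X^T$ put $X_y=\overline{By}$, $X^x=\overline{B^-x}$, and
$X_y^x=X_y\cap X^x$. The Bruhat order on $X^T$ is graded by
$\ell(x)=\dim X_x=\operatorname{codim}X^x$. We write $x\lessdot y$ if $y$ covers
$x$.

\subsection{Standard facts}

The following results hold in every characteristic. General references for
(F2)--(F4) are \cite{Brion} and \cite[\S\S3--4]{FW}.

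\begin{enumerate}
\item[(F1)] The intersection $X_y^x$ is non-empty exactly when $x\leq y$. It is
then irreducible and normal of dimension $\ell(y)-\ell(x)$; see
\cite[Lemma~1]{BL} or \cite{KLS}. Moreover,
$X_y\ssm By=\bigcup_{z\lessdot y}X_z$.

\item[(F2)] The irreducible $T$-stable curves in $X$ are the curves
$C(x,\al)=\overline{U_{-\al}x}$, where $x\in X^T$, $\al\in\Phi^+$, and
$\pair{\al}{x}>0$. The fixed points of $C(x,\al)$ are $x<s_\al x$, and
$C(x,\al)\subset X^x_{s_\al x}$. If $\al$ is simple, then $x\lessdot s_\al x$.

\item[(F3)] Let $\be\in\Delta$. The group $G_{\{\be\}}$ preserves $X^x$ if
$\pair{\be}{x}\geq0$, and it preserves $X_y$ if $\pair{\be}{y}\leq0$.

\item[(F4)] The Chow groups of a Schubert variety are freely generated by its
Schubert subvarieties. In particular, $A_1(X)$ has the basis
$\{[C(\varpi,\ga)]\mid\ga\in\Gamma\}$. The coefficient of $[C(\varpi,\ga)]$ in
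$[C(\varpi,\al)]$ equals the coefficient of $\ga^\vee$ in $\al^\vee$. The degree
map of $X$ is bijective.

\item[(F5)] The Chow groups of a projective $T$-variety are generated by the
classes of its irreducible $T$-stable subvarieties; see \cite{Hirschowitz} or
\cite[Thm.~1]{FMSS}.
\end{enumerate}

We also use that a connected linear algebraic group acting on a variety acts
trivially on its Chow groups. This is needed only for products of elements of
root subgroups, where it follows from $U_\al\cong{\mathbb A}^1$.

\section{Skew shapes and product decompositions}\label{sec:shapes}

In this section we translate skew shapes into coweights and deduce the product
decomposition. From now on, except in Section~\ref{sec:bundles}, $X$ is
cominuscule. Since $\Phi$ is $W$-stable, this means that
\begin{equation}\label{eq:comin}
  \pair{\al}{x}\in\{-1,0,1\}\qquad\text{for all $\al\in\Phi$ and $x\in X^T$.}
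\end{equation}

\subsection{Labels of boxes}

Our combinatorial input is the following classical theorem. The case of a
reducible root system follows from the irreducible case by taking products.

\begin{thm}[Proctor \cite{Proctor}]\label{thm:proctor}
Sending a fixed point to the inversion set of its shortest representative in $W$
is an order isomorphism from $X^T$ to the set of straight shapes, ordered by
inclusion. Every covering in $X^T$ has the form $x\lessdot s_\be x$ with
$\be\in\Delta$.
\end{thm}

Let $x_\ka$ be the fixed point of the straight shape $\ka$, so that
$X_\la^\mu=X_{x_\la}^{x_\mu}$. A box $a\notin\ka$ is \emph{addable} to $\ka$ if
$\ka\cup a:=\ka\cup\{a\}$ is straight. Two boxes are \emph{neighbors} if one
covers the other, and a \emph{path} is a sequence of boxes in which consecutive
terms are neighbors.

A skew shape $\la/\mu$ is convex in $\cP_X$. Conversely, any convex subset
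$\phi\subset\la/\mu$ can be written as $\sigma/\tau$ with
$\mu\subset\tau\subset\sigma\subset\la$: take for $\sigma$ the order ideal
generated by $\mu\cup\phi$, and take $\tau=\sigma\ssm\phi$. In particular, each
connected component of a skew shape is a skew shape, and any two of its boxes
are joined by a path inside it.

\begin{lemma}\label{lem:labels}
There is a labeling $\de:\cP_X\to\Delta$ such that, whenever $a$ is addable to
$\ka$,
\begin{equation}\label{eq:step}
  \pair{\de(a)}{x_\ka}=1\qquad\text{and}\qquad
  x_{\ka\cup a}=x_\ka-\de(a)^\vee.
\end{equation}
It has the following properties.

\smallskip\noindent{\rm(a)} Incomparable boxes have orthogonal labels.

\smallskip\noindent{\rm(b)} Neighbors have adjacent labels.

\smallskip\noindent{\rm(c)} If $\theta_1,\dots,\theta_r$ are the components of a
skew shape $\theta$, then $\de(\theta_1),\dots,\de(\theta_r)$ are the distinct
components of $\de(\theta)$ in the Dynkin diagram.
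\end{lemma}

\begin{proof}
If $a$ is addable to $\ka$, then Theorem~\ref{thm:proctor}, (F2), and
\eqref{eq:comin} provide a simple root $\de_\ka(a)$ satisfying \eqref{eq:step}.
Suppose that $b\neq a$ is also addable to $\ka$. Then
$\de_\ka(a)\neq\de_\ka(b)$, and adding the two boxes in either order gives
\[
  \de_\ka(a)^\vee+\de_{\ka\cup a}(b)^\vee
  =\de_\ka(b)^\vee+\de_{\ka\cup b}(a)^\vee.
\]
Hence $\de_{\ka\cup b}(a)=\de_\ka(a)$. Every shape to which $a$ is addable
arises from $\{e\mid e<a\}$ by adding boxes other than $a$ one at a time, so
$\de(a)=\de_\ka(a)$ is independent of $\ka$. In the same situation we have
$\pair{\de(a)}{\de(b)^\vee}=\pair{\de(a)}{x_\ka-x_{\ka\cup b}}=1-1=0$. This
proves (a), because incomparable boxes $a$ and $b$ are both addable to
$\{e\mid e<a\text{ or }e<b\}$.

For (b), let $b$ cover $a$ and take $\ka=\{e\mid e<b\}\ssm\{a\}$. By
\eqref{eq:step} we have $\pair{\de(b)}{x_\ka}=1+\pair{\de(b)}{\de(a)^\vee}$, so
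$\pair{\de(b)}{\de(a)^\vee}\leq0$. If equality held, then (F2) would give
$x_\ka<x_\ka-\de(b)^\vee<x_{\ka\cup a\cup b}$, with middle term different from
$x_{\ka\cup a}$. This is impossible, as $\ka\cup a$ is the only straight shape
strictly between $\ka$ and $\ka\cup a\cup b$. Finally, the sets $\de(\theta_i)$
are connected by (b) and pairwise orthogonal by (a), which gives (c).
\end{proof}

Let $\theta=\la/\mu$ be a skew shape and let $a\in\theta$. Since $a$ is addable
to $\mu\cup\{e\mid e<a\}$, repeated use of \eqref{eq:step} yields
\begin{equation}\label{eq:ends}
  x_\la=x_\mu-\sum_{e\in\theta}\de(e)^\vee
  \qquad\text{and}\qquad
  \pair{\de(a)}{x_\mu}=1+\sum_{e\in\theta,\ e<a}\pair{\de(a)}{\de(e)^\vee}.
\end{equation}

\subsection{Levi orbits}

Restricting coweights to the labels of a skew shape gives both the minimal
embedding and the product decomposition.

\begin{prop}\label{prop:levi}
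Let $\theta=\la/\mu$ have components $\theta_1,\dots,\theta_r$. Put $x=x_\mu$,
$y=x_\la$, $S=\de(\theta)$, and $Y=G_Sx$.

\smallskip\noindent{\rm(a)} The orbit $Y$ is a cominuscule flag variety of
$G_S$, and $X_y^x=Y_y^x$. Moreover, $Y$ is the minimal embedding of $X_y^x$.

\smallskip\noindent{\rm(b)} Up to isomorphism, the inclusion $X_y^x\subset Y$
depends only on $\theta$. We denote it by $X_\theta\subset\hX_\theta$.

\smallskip\noindent{\rm(c)} This inclusion is isomorphic to the product of the
inclusions $X_{\theta_i}\subset\hX_{\theta_i}$.
\end{prop}

\begin{proof}
By \eqref{eq:stab}, $Y$ is a flag variety of $G_S$, with $Y^T=W_Sx$. Write $z|_S$
for the restriction of a coweight $z$ to $\Z\Phi_S$. By \eqref{eq:comin}, the
dominant $W_S$-conjugate of $x|_S$ takes only the values $0$ and $1$ on $S$, so
it is the coweight that plays the role of $\varpi$ for $Y$. Thus each $z\in Y^T$
corresponds to the coweight $z|_S$ of $G_S$, and $Y$ is cominuscule by
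\eqref{eq:comin}.

Adding the boxes of $\theta$ one at a time gives a saturated chain from $x$ to
$y$ in $X^T$. By \eqref{eq:step} and (F2), it is also a saturated chain in
$Y^T$. The varieties $Y_y^x\subset X_y^x$ therefore have the same dimension, and
they are equal by (F1). If $X_y^x$ lies in an orbit of $G_{S'}$, then
$y\in W_{S'}x$, so $x-y$ is a combination of the coroots of $S'$, and
\eqref{eq:ends} gives $S\subset S'$. This proves (a).

The inclusion $Y_y^x\subset Y$ is determined by $S$ and the pair $(x|_S,y|_S)$,
which \eqref{eq:ends} expresses in terms of $\theta$. This proves (b).

Put $S_i=\de(\theta_i)$. By Lemma~\ref{lem:labels}(c), the adjoint group of
$G_S$ is the product of the adjoint groups of the $G_{S_i}$. Its Borel and
parabolic subgroups split accordingly. Hence $Y_y^x\subset Y$ is the product of
the inclusions defined by the pairs $(x|_{S_i},y|_{S_i})$. As the $\theta_i$ are
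mutually incomparable and the $S_i$ are mutually orthogonal, \eqref{eq:ends}
shows that $(x|_{S_i},y|_{S_i})$ is the pair attached to $\theta_i$. This proves
(c).
\end{proof}

\section{Curves and line bundles}\label{sec:chowpic}

In this section we compute the first Chow group and then deduce the Picard
group. Fix a skew shape $\theta=\la/\mu$ with components
$\theta_1,\dots,\theta_r$, put $S_i=\de(\theta_i)$, and let
$\iota:X_\theta=X_\la^\mu\to\hX_\theta$ be the inclusion.

\subsection{Moving $T$-stable curves}

The following observation replaces the analysis of triangles in \cite{Buch}.

\begin{lemma}\label{lem:move}
Let $p\leq q$ in $X^T$, and let $\be\in\Delta$ satisfy $\pair{\be}{p-q}>0$. For
every $T$-stable curve $C\subset X_q^p$ we have $s_\be C\subset X_q^p$, and
$[s_\be C]=[C]$ in $A_1(X_q^p)$.
\end{lemma}

\begin{proof}
The integers $\pair{\be}{p}>\pair{\be}{q}$ lie in $\{-1,0,1\}$, so
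$\pair{\be}{p}\geq0\geq\pair{\be}{q}$. By (F3), the connected group
$G_{\{\be\}}$ acts on $X_q^p$.
\end{proof}

Given $a\in\theta$, choose a straight shape $\ka$ with $\mu\subset\ka\subset\la$
to which $a$ is addable, and set
\[
  c(a)=[C(x_\ka,\de(a))]\in A_1(X_\theta).
\]

\begin{prop}\label{prop:generate}
The classes $c(a)$, for $a\in\theta$, are independent of the choices made, and
they generate $A_1(X_\theta)$.
\end{prop}

\begin{proof}
Every choice of $\ka$ arises from $\mu\cup\{e\mid e<a\}$ by adding boxes of
$\theta\ssm\{a\}$ one at a time, so it is enough to compare two choices $\ka$
and $\ka\cup b$. The labels $\de(a)$ and $\be=\de(b)$ are orthogonal, hence
$s_\be$ maps $C(x_\ka,\de(a))$ to $C(x_{\ka\cup b},\de(a))$. The two curves have
the same class by Lemma~\ref{lem:move}, applied to $p=x_\ka$ and
$q=x_{\ka\cup a\cup b}$.

By (F5) and (F2), $A_1(X_\theta)$ is generated by the curves
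$C(p,\al)\subset X_\theta$. The second fixed point of such a curve is
$q=p-\al^\vee$, and $C(p,\al)\subset X_q^p\subset X_\theta$. If $\al$ is simple,
then $p\lessdot q$ and the class of the curve is some $c(a)$. If not, choose
$\be\in\Delta$ with $\pair{\be}{\al^\vee}>0$. Then $s_\be\al$ is a positive root
of smaller height, and Lemma~\ref{lem:move} gives
$[C(p,\al)]=[C(s_\be p,s_\be\al)]$ in $A_1(X_\theta)$. We conclude by induction
on the height.
\end{proof}

\subsection{The first Chow group}

We begin with the degrees of $T$-stable curves in the ambient variety. All roots
of a simply-laced root system count as long.

\begin{lemma}\label{lem:degree}
Suppose that $\Phi$ is irreducible and $X$ is not a point. Then $P$ is maximal
and $\Phi$ is not of type $G_2$. If $h$ denotes the class of the Schubert curve
in $X$, then $[C(x,\al)]=h$ for $\al$ long and $[C(x,\al)]=2h$ for $\al$ short.
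\end{lemma}

\begin{proof}
The highest root involves every simple root and pairs to $1$ with $\varpi$.
Hence $\Gamma=\{\ga\}$ for a root $\ga$ with coefficient $1$ in the highest
root, which excludes $G_2$. After translating by $W$ we may assume $x=\varpi$.
Then $\ga$ has coefficient $1$ in $\al$, so (F4) gives
$[C(\varpi,\al)]=(|\ga|^2/|\al|^2)\,h$. The factor is an integer when $\al$ is
the highest root, so $\ga$ is long.
\end{proof}

By Proposition~\ref{prop:levi}(c) and (F4), the projections induce isomorphisms
\begin{equation}\label{eq:ambient}
  A_1(\hX_\theta)\cong\bigoplus_{i=1}^rA_1(\hX_{\theta_i})
  \qquad\text{and}\qquad
  \bigoplus_{i=1}^r\Pic(\hX_{\theta_i})\cong\Pic(\hX_\theta).
\end{equation}
Lemma~\ref{lem:degree} applies to each $\hX_{\theta_i}$, so
$A_1(\hX_{\theta_i})=\Z h_i$, where $h_i$ is the class of the Schubert curve. We
call a box $a\in\theta_i$ \emph{long} or \emph{short} according to the length of
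$\de(a)$ as a root of $\Phi_{S_i}$. Then $\iota_*c(a)=h_i$ if $a$ is long, and
$\iota_*c(a)=2h_i$ if $a$ is short.

\begin{lemma}\label{lem:ranktwo}
Let $\phi\subset\theta$ be a skew shape such that $\de(\phi)$ consists of two
adjacent simple roots, and let $a,b\in\phi$. Then $c(a)=c(b)$ if $a$ and $b$
have the same length, and $c(a)=2c(b)$ if $a$ is short and $b$ is long.
\end{lemma}

\begin{proof}
Write $\phi=\sigma/\tau$ with $\mu\subset\tau\subset\sigma\subset\la$. By
Lemma~\ref{lem:degree}, $\hX_\phi$ is the quotient of a group of type $A_2$ or
$B_2$ by a maximal parabolic subgroup, so its dimension is at most $3$. The
Richardson variety $X_\sigma^\tau\subset\hX_\phi$ has dimension at least $2$.
One of the two Schubert varieties defining it must therefore be all of
$\hX_\phi$. Thus $X_\sigma^\tau$ is a Schubert variety for one of the two Borel
subgroups, and $A_1(X_\sigma^\tau)$ is cyclic by (F4).

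It follows that $c(a)$ and $c(b)$ lie in a cyclic subgroup of $A_1(X_\theta)$.
The map $\iota_*$ is injective on this subgroup, since $\iota_*c(a)$ has
infinite order. The asserted relations hold after applying $\iota_*$, so they
hold in $A_1(X_\theta)$.
\end{proof}

\begin{prop}\label{prop:chow}
The map $\iota_*:A_1(X_\theta)\to A_1(\hX_\theta)$ is an isomorphism.
\end{prop}

\begin{proof}
Fix a component $\theta_i$. It contains a long box, because $\Phi_{S_i}$ has a
long simple root. By Lemma~\ref{lem:labels}(b), we can apply
Lemma~\ref{lem:ranktwo} to any pair of neighbors. Hence $c$ is constant along
any path in $\theta_i$ whose boxes have equal lengths. By following a path from
a short box until it first reaches a long box, we see that the class of any
short box is twice the class of some long box.

We claim that all long boxes of $\theta_i$ have the same class. This is clear if
there are no short boxes. Otherwise exactly one edge of the Dynkin diagram of
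$S_i$ joins a long root $\be$ to a short root $\eta$, and
$\pair{\be}{\eta^\vee}=-2$. A path can pass from a long box to a short box only
where its label changes from $\be$ to $\eta$. In particular, every long box is
joined to a box labeled $\be$ by a path of long boxes. The boxes of $\theta_i$
labeled $\be$ form a chain by Lemma~\ref{lem:labels}(a), so it suffices to prove
$c(a)=c(b)$ for consecutive members $a<b$ of this chain.

Consider the interval $\phi=\{f\mid a\leq f\leq b\}\subset\theta_i$. If all its
boxes are long, then $c(a)=c(b)$. If not, then $\phi$ contains a box $e$ labeled
$\eta$. Apply the second formula of \eqref{eq:ends} to the skew shape $\phi$,
once at $a$ and once at $b$. Comparing the results gives
\[
  \sum_{a<f<b}\pair{\be}{\de(f)^\vee}=-2.
\]
No term is positive, since $\de(f)\neq\be$, and the term of $e$ is $-2$. All
other terms therefore vanish. By Lemma~\ref{lem:labels}(b), $e$ is the only box
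of $\phi$ that covers $a$, and the only one covered by $b$. Hence
$\phi=\{a,e,b\}$, and Lemma~\ref{lem:ranktwo} gives $c(a)=c(b)$. This proves the
claim.

Proposition~\ref{prop:generate} now shows that $A_1(X_\theta)$ is generated by
$r$ classes, one for each component, which $\iota_*$ sends to the basis
$h_1,\dots,h_r$.
\end{proof}

\subsection{Line bundles on a Richardson variety}\label{sec:bundles}

The next result takes the place of the desingularizations in \cite{Buch} and
\cite{AP}.

\begin{prop}\label{prop:inject}
Let $R=X_y^x$ be a Richardson variety in an arbitrary flag variety $X$. If a
line bundle $L$ on $R$ has degree zero on each curve $X_y^z$ with
$x\leq z\lessdot y$, then $L$ is trivial. In particular, the degree map of $R$
is injective.
\end{prop}

\begin{proof}
The set $U=R\cap By$ is open in $R$ and closed in the cell $By$, so it is an
affine $T$-stable neighborhood of $y$. A regular dominant cocharacter contracts
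$By$ to $y$. Hence every closed $T$-stable subset of $R$ that meets $U$ contains
$y$.

Since $R$ is normal, $\Pic(R)$ is a subgroup of $A_{\dim R-1}(R)$. By (F5) we
may write $L\cong\cO(D)$ for a $T$-stable Cartier divisor $D$. We modify $D$
twice, using that every $T$-stable ideal of $\bK[U]$ is spanned by
$T$-eigenfunctions. First choose a non-zero eigenfunction $f$ that vanishes on
$U\cap\Supp D$. After adding a large multiple of $\dv(f)$, we may assume that
$D|_U$ is effective. The ideal of $D|_U$ is principal in the local ring at $y$,
so by Nakayama's lemma it is generated there by an eigenfunction $g$. After
subtracting $\dv(g)$, we have $y\notin\Supp D$. As $D$ is still $T$-stable, its
support is disjoint from $U$. By (F1) we obtain
\[
  D=\sum_{x\leq z\lessdot y}m_z\,X_z^x,\qquad m_z\in\Z.
\]

Fix $z$ in this sum. The curve $X_y^z$ meets $X_z^x$ in the single point $z$,
and it is disjoint from the other divisors $X_{z'}^x$, since $z\not\leq z'$. If
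$m_z\neq0$, then one of $D$ and $-D$ is an effective Cartier divisor in a
neighborhood of $X_y^z$, and it meets this curve exactly in $z$. The degree of
$L$ on $X_y^z$ would then be non-zero. Hence $D=0$.
\end{proof}

\subsection{Proofs of the main theorems}

We return to the cominuscule Richardson variety $X_\theta$.

\begin{proof}[Proof of Theorems~\ref{thm:chowpic} and~\ref{thm:minembed}]
The map $\iota_*$ is an isomorphism by Proposition~\ref{prop:chow}. The
composition
\[
  \Pic(\hX_\theta)\xrightarrow{\ \iota^*\ }\Pic(X_\theta)
  \xrightarrow{\ \deg\ }A_1(X_\theta)^*
\]
equals the degree map of $\hX_\theta$ followed by the dual of $\iota_*$, so it
is bijective by (F4). The second arrow is injective by
Proposition~\ref{prop:inject}. Both arrows are therefore bijective, which proves
Theorem~\ref{thm:minembed} and Theorem~\ref{thm:chowpic}(d).

Part (a) of Theorem~\ref{thm:chowpic} is contained in
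Proposition~\ref{prop:levi}(c). The same proposition shows that the projections
commute with the inclusions into minimal embeddings. Parts (b) and (c) thus
follow from \eqref{eq:ambient} and Theorem~\ref{thm:minembed}, applied to
$\theta$ and to each $\theta_i$.
\end{proof}

\begin{cor}\label{cor:unique}
For any isomorphism $X_\theta\cong Z\times Z'$, the projection $X_\theta\to Z$
agrees, up to an isomorphism of its target, with the projection onto
$\prod_{i\in I}X_{\theta_i}$ for some $I\subset\{1,\dots,r\}$. Consequently each
$X_{\theta_i}$ is indecomposable, and the factorization of $X_\theta$ into
indecomposable varieties is unique up to order and isomorphisms of the factors.
\end{cor}

\begin{proof}
Let $H_i$ be the ample generator of $\Pic(X_{\theta_i})\cong\Z$, and let $M$ be
the pullback to $X_\theta$ of an ample line bundle on the projective variety
$Z$. By Theorem~\ref{thm:chowpic}(c) we have
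$M\cong H_1^{n_1}\boxtimes\dots\boxtimes H_r^{n_r}$. Each $n_i$ is non-negative,
because $M$ has non-negative degree on all curves. The natural morphism
$X_\theta\to\Proj\bigoplus_{n\geq0}H^0(X_\theta,M^n)$ can be computed from
either description of $M$. It is both the projection to $Z$ and the projection
to $\prod_{n_i>0}X_{\theta_i}$, which proves the first assertion.

The case $r=1$ shows that each $X_{\theta_i}$ is indecomposable. In any
factorization of $X_\theta$ into indecomposable varieties, each projection must
then be the projection to a single $X_{\theta_i}$. Each $i$ occurs exactly once,
since the projections together define an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indecomp}]
We have shown that $A_1(X_\theta)$ and $\Pic(X_\theta)$ are free of rank $r$,
and that $X_\theta$ is a product of $r$ indecomposable varieties. Each of the
four conditions is therefore equivalent to $r=1$.
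\end{proof}

\end{document}
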